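\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,graphicx,fullpage,hyperref}

\let\leq\leqslant
\let\geq\geqslant
\newcommand{\kk}{\Bbbk}
\newcommand{\uk}{\underline{\kk}}
\newcommand{\NN}{\mathbb N}
\newcommand{\bbS}{\mathbb S}
\newcommand{\frg}{\mathfrak g}
\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calP}{\mathcal P}
\newcommand{\calR}{\mathcal R}
\newcommand{\calT}{\mathcal T}
\newcommand{\calY}{\mathcal Y}
\newcommand{\dcalP}{\partial\mathcal P}
\newcommand{\UU}{\mathsf U}
\newcommand{\UP}{\mathsf U_{\calP}}
\newcommand{\UPZ}{\mathsf U_{\calP}^{0}}
\newcommand{\gr}{\mathsf{gr}}
\newcommand{\perm}{\mathsf{perm}}
\newcommand{\oprd}{\mathsf{Op}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\antish}{\text{\raisebox{\depth}{\textexclamdown}}}

\numberwithin{equation}{section}
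\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\title{PBW property for associative universal enveloping algebras without the Koszul hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Khoroshkin, the associative universal enveloping functor of a Koszul operad $\calP$ in characteristic zero satisfies PBW exactly when the twisted associative algebra $\dcalP^!$ is Koszul. We give a criterion that applies to every connected weight graded operad over every field and involves only homological degrees $2$ and $3$. For quadratic operads in characteristic zero, Koszul or not, we also give a criterion in terms of one diagonal of the homology of $\dcalP^!$. No finite test can replace these criteria: the PBW property is undecidable already for binary operads with a quadratic Gr\"obner basis. Examples show that the original criterion fails for non-Koszul operads and in every positive characteristic.
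\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Modules over an algebra $V$ over a symmetric operad $\calP$ are governed by an associative algebra $\UP(V)$, the universal enveloping algebra of Ginzburg and Kapranov~\cite[\S1.6]{GK}. It carries a natural filtration. Write $V_0$ for the space $V$ with the trivial $\calP$-algebra structure. The functor $\UP$ is said to satisfy PBW if the following analogue of the Poincar\'e--Birkhoff--Witt theorem holds:
\begin{center}
\emph{for every $\calP$-algebra $V$, the graded algebra $\gr\,\UP(V)$ is naturally isomorphic to $\UP(V_0)$.}
\end{center}
In response to a question of Hinich, Khoroshkin proved that for a \emph{Koszul} operad $\calP$ over a field of \emph{characteristic zero} this happens if and only if the derivative $\dcalP^!$ of the dual operad is a Koszul twisted associative algebra, generated by the derivatives of the generators of $\calP^!$ \cite[Theorem~4.1]{Kh}. We determine what replaces this theorem when the two hypotheses are removed, and whether the resulting condition can be verified by a finite computation.

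The earlier results concern characteristic zero. There PBW is equivalent to the freeness of the right $\calP$-module $\dcalP$ \cite{DT,Kh}, and it follows from the existence of a Gr\"obner basis whose leading monomials are left combs \cite[\S4.3]{Kh}. Dotsenko and Zhakhayev \cite[Proposition~2.6]{DZ} proved the converse of the last statement, with a possibly infinite basis, when all generators have the same arity. A derived version of PBW is studied in~\cite{KT}, and consequences of PBW for wheeled homology in~\cite{D2}. Finally, Khoroshkin~\cite{Kh2} showed, more generally for dioperads, that Koszulness of $\dcalP^!$ forces $\calP^!$ to be Koszul.

Let $H^{\calP}_i(V)$ be the operadic homology of the trivial algebra $V_0$. In characteristic zero it is the value on $V$ of the homology of the bar construction of $\calP$. We construct natural maps
\[
c_i\colon\ \partial H_i^{\calP}(V)\longrightarrow \Tor_i^{\UP(V_0)}(\kk,\kk)
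\]
and prove the following criterion.

\begin{theorem*}[Theorem~\ref{thm:main}]
Let $\calP$ be any connected weight graded operad over any field. Then $\UP$ satisfies PBW if and only if, for every vector space $V$, the map $c_2$ is injective and the map $c_3$ is surjective. In that case all the maps $c_i$ are bijective.
\end{theorem*}

In characteristic zero the necessity of these conditions can be read off from the resolution in \cite[\S3.3]{Kh}. The new points are that two homological degrees suffice and that the field is arbitrary. The role of $\Tor_3$ is familiar from PBW deformations of a single graded algebra \cite{BG,PP,CS}.

For quadratic operads the answer can still be expressed through $\calP^!$.

\begin{theorem*}[Theorem~\ref{thm:quad}]
Let $\calP$ be a finitely generated quadratic operad in characteristic zero. Then $\UP$ satisfies PBW if and only if, in each weight $n$, the natural map
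\[
\Tor^{\dcalP^!}_{n-1}(\kk,\kk)^{(n)}\longrightarrow \partial H_{n-1}(\calB_{\oprd}\calP^!)^{(n)}
\]
is injective.
\end{theorem*}

For Koszul $\calP$ the target is zero. So in the situation of~\cite{Kh} only one diagonal of $\Tor^{\dcalP^!}$ has to be examined, instead of all of them. We also show that if the algebras $\UP(V_0)$ are Koszul, then a test in weights $2$ and $3$ gives both the PBW property and the Koszulness of $\calP$ (Corollary~\ref{cor:koszul}).

One would like such a finite test to exist at least for all Koszul operads. It does not. Put $\NN=\{0,1,2,\dots\}$.

\begin{theorem*}[Theorem~\ref{thm:dioph} and Corollary~\ref{cor:undec}]
In characteristic zero, to each nonzero polynomial $f$ in $m$ variables one can assign an explicit binary operad with a quadratic Gr\"obner basis, whose enveloping functor satisfies PBW if and only if $f$ has no zero in $\NN^m$. Hence the PBW property is undecidable for Koszul operads over $\mathbb Q$, even for a fixed underlying $\bbS$-collection.
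\end{theorem*}

The idea of encoding Diophantine equations in quadratic associative algebras is due to Anick~\cite{An}. Our examples also include:
\begin{itemize}
\item a quadratic operad that satisfies PBW although neither $\calP$ nor $\dcalP^!$ is Koszul (\S\ref{sec:nonK});
\item Koszul operads with quadratic $\dcalP^!$ for which PBW first fails in an arbitrarily large arity (Example~\ref{ex:pencil});
\item in each positive characteristic, a Koszul operad with Koszul $\dcalP^!$ that does not satisfy PBW (\S\ref{sec:charp}).
\end{itemize}

\subsection{Structure of the paper}
In \S\ref{sec:PBW} the PBW property is reduced to the vanishing of one derived functor. In \S\ref{sec:bar} we differentiate the simplicial bar construction and place that functor in an exact sequence. The criteria are proved in \S\ref{sec:criteria}, and \S\ref{sec:examples} contains the examples and the undecidability theorem.

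\section*{Notation}

The field $\kk$ is arbitrary unless stated otherwise. Operads are \emph{connected and weight graded}: $\calP=\bigoplus_{n\geq0}\calP^{(n)}$, the part $\calP^{(0)}=\uk$ is spanned by the identity, and $\calP(0)=0$. Every operad with $\calP(0)=0$ and $\calP(1)=\kk$ qualifies, with weight equal to arity minus one. A superscript $(n)$ always denotes the component of weight $n$.

For an $\bbS$-collection $\calY$ we put $\calY(V)=\bigoplus_r\calY(r)\otimes_{\bbS_r}V^{\otimes r}$. The derivative $\partial\calY(r)=\calY(r+1)$ is obtained by marking one input. In any characteristic,
\begin{equation}\label{eq:linear}
\text{the part of $\calY(V\oplus M)$ that is linear in $M$ equals }\partial\calY(V)\otimes M.
\end{equation}
The collection $\dcalP$ is a right $\calP$-module and a twisted associative algebra; in the product $\gamma\delta$ we substitute $\delta$ into the marked input of $\gamma$. A tree with a marked input is a \emph{comb} if all its vertices lie on the path from that input to the root.

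As in~\cite{Kh}, the subscripts $\oprd$ and $\perm$ distinguish the (co)bar constructions of operads from those of twisted associative algebras. A weight graded algebra, twisted algebra or operad is \emph{Koszul} if its bar homology of degree $i$ is concentrated in weight $i$ for all $i$. This includes being quadratic and generated in weight one. For standard facts on operads see~\cite{LV}.

\section{PBW property and the derived enveloping algebra}\label{sec:PBW}

\subsection{The PBW map}
For a $\calP$-algebra $V$, the algebra $\UP(V)=\dcalP\circ_{\calP}V$ is the coequalizer of $\dcalP(\calP(V))\rightrightarrows\dcalP(V)$. In particular,
\[
\UP(\calP(W))=\dcalP(W),\qquad \UP(V_0)=\UPZ(V),\quad\text{where }\UPZ:=\dcalP\circ_{\calP}\uk .
\]
The \emph{PBW filtration} $F_j\UP(V)$ is the image of $\dcalP^{(\leq j)}(V)$. If an operation of positive weight is composed into an unmarked input, it can be evaluated in $V$, which lowers the filtration. Hence there is a natural surjection of algebras
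\[
\pi_V\colon \UPZ(V)\twoheadrightarrow\gr\,\UP(V).
\]
For a free algebra $V=\calP(W)$ this map also preserves the \emph{total weight}, which includes the weights of the elements of $\calP(W)$.

\begin{definition}\label{def:PBW}
The functor $\UP$ \emph{satisfies PBW} if $\pi_V$ is bijective for all $\calP$-algebras $V$. It satisfies \emph{PBW up to weight $n$} if $\pi_{\calP(W)}$ is bijective in total weights $\leq n$ for all vector spaces $W$.
\end{definition}

PBW up to weight $0$ always holds. In characteristic zero Definition~\ref{def:PBW} agrees with that of~\cite{Kh}; see \S\ref{sec:char0}.

\subsection{Derived enveloping algebra}
Write $\calP^q$ for the $q$-th iterate of the functor $\calP$. The standard simplicial resolution of a $\calP$-algebra $V$ is $X_q(V)=\calP^{q+1}(V)$. Its levels are numbered $0,\dots,q$ from the root. The face $d_i$ composes the levels $i$ and $i+1$ for $i<q$, and $d_q$ evaluates the last level in $V$. Because of the extra degeneracy, the augmentation $X_\bullet(V)\to V$ is a simplicial homotopy equivalence of simplicial vector spaces. Put
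\[
E_q(V):=\UP(X_q(V))=\dcalP(\calP^q(V)).
\]
This is a simplicial associative algebra with $H_0E(V)=\UP(V)$. For a vector space $V$ define the weight graded spaces
\[
L_i(V):=H_iE(V_0).
\]
We write $L_i^{(n)}=0$ if $L_i(V)^{(n)}=0$ for all $V$.

\begin{proposition}\label{prp:L}
For each $n\geq1$ the following are equivalent:
\begin{itemize}
\item[(a)] $\UP$ satisfies PBW up to weight $n$;
\item[(b)] $L_i^{(j)}=0$ for all $i\geq1$ and $j\leq n$;
\item[(c)] $L_1^{(j)}=0$ for all $j\leq n$.
\end{itemize}
They hold for all $n$ if and only if $\UP$ satisfies PBW. Moreover, PBW up to weight $n-1$ implies $L_i^{(n)}=0$ for $i\geq2$.
\end{proposition}

\begin{proof}
Let $V$ be a $\calP$-algebra. Let $G_j\subset E(V)$ be spanned by the elements in which the weights of the operations on all levels add up to at most $j$. This is a simplicial subspace, and $G_j/G_{j-1}=E(V_0)^{(j)}$. We get exact sequences
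\[
L_1(V)^{(j)}\to H_0G_{j-1}\to H_0G_j\to\UPZ(V)^{(j)}\to0 .
\]
Here $\UP(V)=\varinjlim H_0G_j$, and the image of $H_0G_j$ is $F_j\UP(V)$. If $L_1=0$, all transition maps are injective, so $H_0G_j=F_j\UP(V)$ and $\pi_V$ is bijective. If $V=\calP(W)$, everything splits by total weight, and $G_n=E(V)$ in total weights $\leq n$. There the argument uses only $L_1^{(j)}$ with $j\leq n$. Thus (c) implies (a), and $L_1=0$ implies PBW.

Now assume PBW up to weight $n-1$. Let $V$ be a vector space and $X_q=X_q(V_0)$. The PBW filtration of $E(V_0)=\UP(X_\bullet)$ is finite in total weight $n$. In that weight we have an exact sequence of simplicial vector spaces
\[
0\to K_\bullet\to \UPZ(X_\bullet)^{(n)}\xrightarrow{\ \pi\ }\gr\,\UP(X_\bullet)^{(n)}\to0 .
\]
The functor $\UPZ$ depends only on the underlying vector space, and any functor preserves simplicial homotopies. So the middle term has no homology in positive degrees.

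Write $X_q=\calP(W)$ with $W=\calP^q(V)$. By assumption, the kernel of $\pi_{\calP(W)}$ lies in weights $\geq n$ even before the weights of the elements of $W$ are counted. Therefore $K_q$ involves only $W^{(0)}=V$. This means that $K_q$ is the image of $K_0$ under the iterated degeneracy, so $K_\bullet$ is constant. It follows that $\gr\,\UP(X_\bullet)^{(n)}$ has no homology in degrees $\geq2$, whence $L_i^{(n)}=0$ for $i\geq2$. If PBW holds up to weight $n$, then $K_\bullet=0$, and $L_1^{(n)}=0$ as well. Applying this in each weight $j\leq n$ shows that (a) implies (b). The remaining implications are obvious.
\end{proof}

\section{The derivative of the bar construction}\label{sec:bar}

\subsection{The comparison map}
The indecomposables of the free algebras $X_q(V_0)$ form the simplicial bar construction $\calP^\bullet(V)$. Its homology is, by definition, $H^{\calP}_i(V)$. Adjoin a new vector $\star$ to $V$, and let
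\[
C_q\subset X_q\bigl((V\oplus\kk\star)_0\bigr),\qquad D_q\subset\calP^q(V\oplus\kk\star)
\]
be the parts that are linear in $\star$. We put $\partial H_i^{\calP}(V):=H_i(D)$. The homology of $C$ is $\kk\star$, so $C$ is acyclic in positive weights.

Write $E=E(V_0)$ and $A=\UPZ(V)$, and let $\varepsilon$ denote the projection to weight zero. Repeated use of~\eqref{eq:linear} gives the chain rule
\[
C_q=E_q\otimes D_q,\qquad D_q=E_{q-1}\otimes\dots\otimes E_0 .
\]
The factor $E_{q-l}$ of $C_q$ records the vertex of level $l$ on the path to $\star$, together with everything attached to its other inputs. Hence the faces of $C$ are
\begin{equation}\label{eq:faces}
\begin{aligned}
d_i(e_q\otimes\dots\otimes e_0)&=d_ie_q\otimes\dots\otimes d_1e_{q-i+1}\otimes(d_0e_{q-i})\,e_{q-i-1}\otimes e_{q-i-2}\otimes\dots\otimes e_0\quad(i<q),\\
d_q(e_q\otimes\dots\otimes e_0)&=d_qe_q\otimes\dots\otimes d_1e_1\cdot\varepsilon(e_0),
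\end{aligned}
\end{equation}
and $D=\kk\otimes_EC$. In other words, $C$ and $D$ are the constructions $W$ and $\overline W$ of Eilenberg and Mac~Lane~\cite{EM} for the simplicial algebra $E$.

Let $C'_q=A^{\otimes(q+1)}$ be the bar resolution of the left $A$-module $\kk$, and let $D'=\kk\otimes_AC'$. By~\eqref{eq:faces}, applying the augmentation $E\to A$ to each factor gives surjective simplicial maps $C\to C'$ and $D\to D'$.

\begin{definition}
The \emph{comparison map} $c_i\colon\partial H_i^{\calP}(V)\to\Tor_i^A(\kk,\kk)$ is the map induced by $D\to D'$.
\end{definition}

\subsection{The first obstruction}

\begin{theorem}\label{thm:five}
Let $n\geq 1$, and suppose that $\UP$ satisfies PBW up to weight $n-1$. Then in weight $n$ the map $c_i$ is bijective for $i\neq2,3$, and there is an exact sequence
\[
0\to\partial H_3^{\calP}(V)^{(n)}\xrightarrow{c_3}\Tor_3^A(\kk,\kk)^{(n)}\to L_1(V)^{(n)}\to\partial H_2^{\calP}(V)^{(n)}\xrightarrow{c_2}\Tor_2^A(\kk,\kk)^{(n)}\to0 .
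\]
\end{theorem}

\begin{proof}
We use induction on $n$. By Proposition~\ref{prp:L}, the map $E\to A$ is a quasi-isomorphism in weights $<n$. By the induction hypothesis, so is $D\to D'$. (In weight zero all four objects are the constant $\kk$.)

By~\eqref{eq:faces}, the subspaces $(E^{(\geq j)}\otimes D)^{(n)}$ form a simplicial filtration of $C^{(n)}$. Its quotients are the degreewise tensor products of simplicial vector spaces $E^{(j)}\otimes D^{(n-j)}$, $0\leq j\leq n$. Filter $C'^{(n)}$ in the same way. The map $C^{(n)}\to C'^{(n)}$ is onto on each quotient, so its kernel $J$ is filtered with quotients
\[
J_j=\ker\bigl(E^{(j)}\otimes D^{(n-j)}\twoheadrightarrow A^{(j)}\otimes D'^{(n-j)}\bigr).
\]
The complex $J$ is acyclic, since $C^{(n)}$ and $C'^{(n)}$ are. For $0<j<n$ the complex $J_j$ is acyclic by the Eilenberg--Zilber and K\"unneth theorems. Since $J_n$ is a subcomplex of $J$ and $J_0$ is a quotient, we obtain
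\[
H_i(J_0)\simeq H_{i-1}(J_n).
\]
Now $J_n=\ker(E^{(n)}\to A^{(n)})$ has $H_0=0$ and $H_i=L_i(V)^{(n)}$ for $i\geq1$. By Proposition~\ref{prp:L} only $H_1$ can be nonzero. So the homology of $J_0=\ker(D^{(n)}\to D'^{(n)})$ is $L_1(V)^{(n)}$, placed in degree $2$. The long exact sequence of $0\to J_0\to D^{(n)}\to D'^{(n)}\to0$ gives both assertions.
\end{proof}

\subsection{Characteristic zero}\label{sec:char0}
In characteristic zero the functor $\calY\mapsto\calY(V)$ is exact, so $V$ may be dropped and all of the above read as statements about $\bbS$-collections. In particular, $\Tor^{A}(\kk,\kk)$ is the value on $V$ of $\Tor^{\UPZ}(\kk,\kk)=H(\calB_{\perm}\UPZ)$.

Free right $\calP$-modules are then projective. Both $\calP^\bullet\circ\calP$ and the twisted composite product $\calB_{\oprd}\calP\circ\calP$ are free resolutions of $\uk$, while $\dcalP\circ\calP^\bullet\circ\calP$ is a free resolution of $\dcalP$. Therefore
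\begin{equation}\label{eq:char0}
H_i^{\calP}=H_i(\calB_{\oprd}\calP),\qquad L_i=\Tor_i^{\calP}(\dcalP,\uk).
\end{equation}
Thus $H_2^{\calP}$ is the collection of minimal relations of $\calP$.

If $\dcalP$ is a free right module, then $L_1=0$ and PBW holds. Conversely, an equivariant homogeneous section $\UPZ\to\dcalP$ induces a surjection $\UPZ\circ\calP\to\dcalP$ whose associated graded map is $\pi$ for free algebras. So PBW implies freeness. By \cite[\S2.1]{Kh}, our definition of PBW is therefore equivalent to the one used there.

\section{Necessary and sufficient conditions for PBW}\label{sec:criteria}

\subsection{Main criterion for an arbitrary operad}

\begin{theorem}\label{thm:main}
For a connected weight graded operad $\calP$ over any field, the following are equivalent:
\begin{enumerate}
\item $\UP$ satisfies PBW;
\item $c_i\colon\partial H_i^{\calP}(V)\to\Tor_i^{\UP(V_0)}(\kk,\kk)$ is bijective for all $i$ and $V$;
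\item $c_2$ is injective and $c_3$ is surjective for all $V$.
\end{enumerate}
If each $\calP^{(n)}$ is finite dimensional, they are also equivalent to:
\begin{enumerate}
\item[(4)] for every finite dimensional $V$, in every weight,
\[
\dim\Tor_3^{\UP(V_0)}(\kk,\kk)-\dim\Tor_2^{\UP(V_0)}(\kk,\kk)\ \leq\ \dim\partial H_3^{\calP}(V)-\dim\partial H_2^{\calP}(V).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds, then $L_1=0$ by Proposition~\ref{prp:L}, and Theorem~\ref{thm:five} gives (2). Clearly (2) implies (3) and (4).

Assume (3) or (4), and suppose that PBW holds up to weight $n-1$. Under (3), Theorem~\ref{thm:five} gives $L_1^{(n)}=0$ at once. Under (4), it shows that $\dim L_1(V)^{(n)}$ is the left side of the inequality minus the right side. So $L_1(V)^{(n)}=0$ for finite dimensional $V$, and hence for all $V$, since $L_1$ commutes with filtered colimits. In both cases Proposition~\ref{prp:L} gives PBW up to weight $n$, and (1) follows by induction.
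\end{proof}

\begin{corollary}\label{cor:first}
Let $\operatorname{char}\kk=0$. If PBW first fails in weight $n$, then $\calP$ has a minimal relation of weight $n$, or $\Tor_3^{\UPZ}(\kk,\kk)^{(n)}\neq0$.
\end{corollary}

\begin{proof}
Otherwise both neighbours of $L_1^{(n)}$ in Theorem~\ref{thm:five} vanish.
\end{proof}

\subsection{Quadratic operads}\label{sec:quad}
For the rest of \S\ref{sec:criteria}, let $\operatorname{char}\kk=0$, and let $\calP$ be a quadratic operad with a finite dimensional collection of generators $\Upsilon$ of weight one and relations $\calR$. Put
\[
\calM:=\Omega_{\oprd}(\calP^{\antish}),\qquad \calT:=\Omega_{\perm}(\dcalP^{\antish}).
\]
The homological degree of a tree is its weight minus its number of vertices. We have $H_0(\calM)=\calP$, and $\calP$ is Koszul if and only if $\calM$ has no other homology. A tree with a marked input is a comb with trees attached to its unmarked inputs. So $\partial\calM=\calT\circ\calM$ as a graded right $\calM$-module, and the complex $\calT$ is the quotient of $\partial\calM$ by the trees that are not combs.

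\begin{proposition}\label{prp:comb}
We have $H_0(\calT)=\UPZ$, and there is an exact sequence
\[
H_1(\partial\calM)\to H_1(\calT)\to L_1\to0 .
\]
If $\calP$ is Koszul, then $H_i(\calT)=L_i$ for all $i$.
\end{proposition}

\begin{proof}
Consider the complex of free right $\calP$-modules $\calN:=\partial\calM\circ_{\calM}\calP$. Its underlying module is $\calT\circ\calP$, and $\calN\circ_{\calP}\uk=\calT$.

In degree zero, the kernel of the surjection $\partial\calM\to\calN$ is spanned by elements $\tau(\dots,d\mu,\dots)$, where $\mu\in\calM_1$ and both $\tau\in\calT$ and the other entries have degree zero. Such an element is the boundary of $\tau(\dots,\mu,\dots)$, which also lies in the kernel. So the kernel has $H_0=0$. Consequently $H_0(\calN)=\dcalP$, and $H_1(\partial\calM)\to H_1(\calN)$ is onto. Right exactness gives $H_0(\calT)=\UPZ$.

Let $Z_1\subset\calN_1$ be the collection of cycles. Then
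\[
\calN_2\oplus (Z_1\circ\calP)\to\calN_1\to\calN_0\to\dcalP\to0
\]
is the beginning of a free resolution. Applying $-\circ_{\calP}\uk$ and using~\eqref{eq:char0}, we find that $L_1$ is the cokernel of $H_1(\calN)\to H_1(\calT)$. This gives the exact sequence.

If $\calP$ is Koszul, filter $\partial\calM$ and $\calN$ by the weight of the factor $\calT$. The associated graded map $\calT\circ\calM\to\calT\circ\calP$ is a quasi-isomorphism by the K\"unneth formula. Hence $\calN$ is a free resolution of $\dcalP$ (the one found in \cite[\S3.3]{Kh}), and $H_i(\calT)=L_i$.
\end{proof}

Up to operadic suspension, which only shifts degrees and twists by sign characters, the projection $\partial\calM\to\calT$ is dual to the inclusion of combs $\calB_{\perm}(\dcalP^!)\subset\partial\calB_{\oprd}(\calP^!)$. On trees of weight $n$ with $n-1$ vertices this inclusion induces
\[
\iota_n\colon\Tor_{n-1}^{\dcalP^!}(\kk,\kk)^{(n)}\longrightarrow\partial H_{n-1}(\calB_{\oprd}\calP^!)^{(n)}.
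\]

\begin{theorem}\label{thm:quad}
The functor $\UP$ satisfies PBW up to weight $n$ if and only if $\iota_j$ is injective for all $j\leq n$. In particular, it satisfies PBW if and only if all the maps $\iota_j$ are injective.
\end{theorem}

\begin{proof}
The map $\iota_j$ is dual to the weight $j$ component of $H_1(\partial\calM)\to H_1(\calT)$. By Proposition~\ref{prp:comb} it is injective exactly when $L_1^{(j)}=0$. Now apply Proposition~\ref{prp:L}.
\end{proof}

\subsection{Koszul operads}
The equivalence of the first two conditions below follows from \cite[Theorem~4.1]{Kh} and~\cite{Kh2}. Our results add the other two.

\begin{corollary}\label{cor:koszul}
For a quadratic operad $\calP$ as above, the following are equivalent:
\begin{enumerate}
\item the twisted associative algebra $\dcalP^!$ is Koszul;
\item $\calP$ is Koszul and $\UP$ satisfies PBW;
\item $\UPZ$ is Koszul and $\UP$ satisfies PBW up to weight $3$;
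\item $\calP$ is Koszul and $\Tor^{\dcalP^!}_{n-1}(\kk,\kk)^{(n)}=0$ for all $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition (1) says that $\calT$ has no homology in positive degrees. In that case $L_1=0$ by Proposition~\ref{prp:comb}, and $\calT$ is a quasi-free resolution of $\UPZ$ whose generators of degree $i-1$ have weight $i$. This gives (3).

Under (3), Corollary~\ref{cor:first} excludes a first failure in any weight $n\geq4$, so PBW holds. By Theorem~\ref{thm:main}, $\partial H_i(\calB_{\oprd}\calP)$ is then concentrated in weight $i$. Since $\calP(0)=0$, so is $H_i(\calB_{\oprd}\calP)$. This gives (2).

Under (2) we have $H_i(\calT)=L_i=0$ for $i>0$, which is (1). Finally, the target of $\iota_n$ is zero for Koszul $\calP$, so (2) and (4) are equivalent by Theorem~\ref{thm:quad}.
\end{proof}

\begin{remark}
Let $\calP$ be binary and put $a_j=\dim\UPZ(j)$. Since $\UPZ\circ\calP\to\dcalP$ is onto, PBW up to weight $3$ amounts to
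\[
\dim\calP(3)=a_2+a_1^2,\qquad \dim\calP(4)=a_3+3a_1a_2+a_1\dim\calP(3).
\]
For Lie algebras $\UPZ(V)=S(V)$ is Koszul and all $a_j=1$. So the dimensions $2$ and $6$ in arities $3$ and $4$ imply both the classical PBW theorem and the Koszulness of the operad.
\end{remark}

\section{Examples}\label{sec:examples}

The field has characteristic zero, except in Lemma~\ref{lem:overlap} and \S\ref{sec:charp}. Transferring counterexamples from associative algebras to operads is a known strategy; compare~\cite{D1}.

\subsection{A quadratic operad that satisfies PBW and is not Koszul}\label{sec:nonK}

\begin{proposition}\label{prp:nonK}
Let $\calP$ be generated by two binary operations $\triangleleft$ and $*$ without symmetry, subject to the (polarized) identities
\[
(a\triangleleft b)\triangleleft c=(a\triangleleft c)\triangleleft b,\qquad (a\triangleleft b)*b=(a*b)\triangleleft b .
\]
Then $\UP$ satisfies PBW, while neither $\calP$ nor $\dcalP^!$ is Koszul.
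\end{proposition}

\begin{proof}
Let $\frg(V)$ be the Lie algebra generated by two copies $x(V)$, $y(V)$ of $V$ with relations $[x(b),x(c)]=0$ and $[x(b),y(b)]=0$. Let $\calD(V)$ be its classical enveloping algebra. A $\calP$-algebra structure on $V$ is the same as a right action of $\calD(V)$ on $V$.

For a space $W$ placed in degree one, the equation $F=W\otimes\calD(F)$ defines a graded space $F$ recursively. Right multiplication by $\calD(F)$ makes $F$ a $\calP$-algebra. A linear map $\varphi$ from $W$ to a $\calP$-algebra extends uniquely to a morphism from $F$, by the recursion $\varphi(w\otimes\delta)=\varphi(w)\cdot\calD(\varphi)(\delta)$. Hence $F=\calP(W)$.

By the classical PBW theorem for $\frg(V\oplus\kk\star)$, multiplication gives $\partial\calD(V)\simeq\calD(V)\otimes\partial\frg(V)$. Differentiating the equation for $F$, we get
\[
\dcalP(W)=\calD(F)\oplus\bigl(W\otimes\partial\calD(F)\otimes\dcalP(W)\bigr)
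=\calD(F)\oplus\bigl(F\otimes\partial\frg(F)\otimes\dcalP(W)\bigr).
\]
Here $\delta\in\calD(F)$ stands for the operator $\star\mapsto\star\cdot\delta$, and $a\otimes\xi\in F\otimes\partial\frg(F)$ for the operator $\star\mapsto a\cdot\xi(\star)$. The same formulas define a natural map
\[
\calY(V):=\bigoplus_{k\geq0}\bigl(V\otimes\partial\frg(V)\bigr)^{\otimes k}\otimes\calD(V)\longrightarrow\dcalP(V).
\]
Iterating the decomposition of $\dcalP(W)$ shows that the induced map of right modules $\calY\circ\calP\to\dcalP$ is bijective. So $\UP$ satisfies PBW.

The Lie algebra $\frg(V)$ is the semidirect product of the abelian algebra $V$ and the free Lie algebra on the $S(V)$-module $(S(V)\otimes V)/(S(V)\cdot S^2V)$. This module is $V\oplus\Lambda^2V$, because a $3$-tensor that is symmetric in its first two places and skew in its last two vanishes. So the exponential generating series of $\calD$ is $f_{\calD}(t)=e^t/(1-t-t^2/2)$, and $f_{\calP}=t\,f_{\calD}(f_{\calP})$. If $\calP$ were Koszul, the equation $f_{\calP^!}(-f_{\calP}(t))=-t$ of~\cite{GK} would give
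\[
f_{\calP^!}(t)=t/f_{\calD}(-t)=te^t(1+t-t^2/2).
\]
The coefficient of $t^5$ here is $-1/24$, which is impossible. By Corollary~\ref{cor:koszul}, $\dcalP^!$ is not Koszul either.
\end{proof}

\subsection{Koszul operads built from quadratic algebras}\label{sec:gadget}

The following elementary lemma holds over any field, both for ordinary and for twisted algebras.

\begin{lemma}\label{lem:overlap}
Consider the free dg algebra with generators $Y\oplus Y'\oplus Y''$ in degree $0$ and $R$ in degree $1$, whose differential is given by an injection $R\to Y\otimes Y'$. It has no homology in positive degrees.
\end{lemma}

\begin{proof}
Replace each letter $R$ by $YY'$. The complex splits according to the resulting word in $Y,Y',Y''$. Occurrences of $YY'$ in a word never overlap. So each summand is a tensor product of spaces in degree zero and of copies of the complex $R\to Y\otimes Y'$.
\end{proof}

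Let $Z$ be a space with a finite basis $z_i$, and let $\rho_k=\sum_{i,j}\rho_k^{ij}z_iz_j\in Z\otimes Z$ for $k=1,\dots,s$. The \emph{Shafarevich complex} $S_\rho$ is the free dg algebra generated by $Z$ and by elements $\theta_k$ of degree one and weight two, with $d\theta_k=\rho_k$. Let $\calP_\rho$ be the operad generated by binary operations $z_i$, $u_k$, $v$ without symmetry, subject to
\begin{equation}\label{eq:gadget}
u_k(a,v(b,c))=\sum_{i,j}\rho_k^{ij}\,z_i(z_j(a,b),c),\qquad k=1,\dots,s.
\end{equation}

\begin{proposition}\label{prp:gadget}
The relations~\eqref{eq:gadget} and their permutations form a Gr\"obner basis. The operad $\calP_\rho$ is Koszul, $\calP_\rho^!$ vanishes in weights $\geq3$, and the $\bbS$-collections underlying $\calP_\rho$ and $\calP_\rho^!$ depend only on $\dim Z$ and $s$. The functor $\UU_{\calP_\rho}$ satisfies PBW up to weight $n$ if and only if $H_1(S_\rho)$ vanishes in weights $\leq n$.
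\end{proposition}

\begin{proof}
Order shuffle monomials first by the number of vertices labelled by some $u_k$, and then by any admissible ordering. The leading monomials are the permutations of the left sides of~\eqref{eq:gadget}. An occurrence of one of them in a tree is an edge joining the output of a vertex $v$ to the second argument of a vertex $u_k$. Two distinct such edges have no common vertex. So there are no overlaps, the relations form a quadratic Gr\"obner basis, and $\calP_\rho$ is Koszul \cite{DK,Ho}. The trees without such edges form an $\bbS$-stable basis of $\calP_\rho$. The dual operad has a basis of trees all of whose internal edges are of this kind~\cite{Ho}, so it vanishes in weights $\geq3$. Its weight two component is a free $\bbS_3$-module of rank $s$.

We can now write down $\calT(V)$. For a generator $g$ and $a\in V$ put $g'(a)=g(\star,a)$ and $g''(a)=g(a,\star)$. The algebra $\calT(V)$ is freely generated by these elements and by three families of degree one, bilinear in their arguments. The families are obtained by marking $a$, $b$ or $c$ in~\eqref{eq:gadget}. Keeping only the combs, we get
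\begin{align*}
d\tau_k^1(b,c)&=-\textstyle\sum_{i,j}\rho_k^{ij}\,z_i'(c)\,z_j'(b),\\
d\tau_k^2(a,c)&=u_k''(a)\,v'(c)-\textstyle\sum_{i,j}\rho_k^{ij}\,z_i'(c)\,z_j''(a),\\
d\tau_k^3(a,b)&=u_k''(a)\,v''(b).
\end{align*}
Let $Q$ be the dg subalgebra generated by the $z'_i$ and the $\tau^1_k$. Then $Q^{(j)}\simeq S_\rho^{(j)}\otimes V^{\otimes j}$. Sending all other generators to zero is a dg retraction onto $Q$, so $H_1(Q)$ is a direct summand of $H_1(\calT(V))$.

Next, filter $\calT(V)$ by the number of letters $u_k''$, $\tau_k^2$, $\tau_k^3$. Passing to the associated graded complex removes the sum from $d\tau^2_k$. The result is the free product of $Q$ with a dg algebra to which Lemma~\ref{lem:overlap} applies, with $Y$ spanned by the $u_k''$ and $Y'$ by $v'$ and $v''$. A free product is a direct sum of tensor products of augmentation ideals. By the K\"unneth formula, if $H_1(Q)$ vanishes in weights $\leq n$, then so does $H_1(\calT(V))$.

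Since $\calP_\rho$ is Koszul, $H_1(\calT)=L_1$, and Proposition~\ref{prp:L} finishes the proof.
\end{proof}

\subsection{Diophantine equations}
The next construction is a variant of Anick's method~\cite{An}; we prove what we need directly. Fix $m,r\geq1$. Let $N$ be the space of polynomials of degree $\leq r$ in $t_1,\dots,t_m$, and let $N_0\subset N$ consist of those vanishing at the origin. Let $\mu_i\colon N\to N$ be the substitution $t_i\mapsto t_i+1$. Put
\[
Z=N\oplus\langle x_1,\dots,x_m,\,y_1,\dots,y_m,\,\alpha,\,\beta\rangle .
\]
For a nonzero $f\in N$, let $\rho$ be the following list of elements of $Z\otimes Z$:
\[
x_i\,e-(\mu_ie)\,y_i\quad(e\text{ a monomial in }N),\qquad
\alpha\,e\quad(e\text{ a monomial in }N_0),\qquad f\beta .
\]
Denote the operad $\calP_\rho$ by $\calP_f$.

\begin{theorem}\label{thm:dioph}
The functor $\UU_{\calP_f}$ satisfies PBW up to weight $n$ if and only if $f(\nu)\neq0$ for all $\nu\in\NN^m$ with $\nu_1+\dots+\nu_m\leq n-3$. In particular, it satisfies PBW if and only if $f$ has no zero in $\NN^m$.
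\end{theorem}

\begin{proof}
By Proposition~\ref{prp:gadget} we must compute $H_1(S_\rho)$. The complex $S_\rho$ is a direct sum over words in the letters $x_i,y_i,\alpha,\beta,N$ of degree zero and $[x_iN]$, $[\alpha N]$, $[N\beta]$ of degree one. The letter $N$ carries a tensor factor $N$, and the three kinds of brackets carry $N$, $N_0$ and $\kk f$ respectively.

For a word $w=i_1\dots i_l$ write $x_w=x_{i_1}\cdots x_{i_l}$, and likewise $y_w$ and $\mu_w$. Given a word in our letters, erase the brackets. Define the \emph{block} of a letter $N$ to be the longest subword around it of the form
\[
\alpha^{\epsilon}\,x_{w'}\,N\,y_{w''}\,\beta^{\eta},\qquad\epsilon,\eta\in\{0,1\},
\]
and call $(\epsilon,w'w'',\eta)$ its \emph{type}. The two sides of a block use different letters, so blocks are disjoint. Each bracket lies inside a block, and each block contains at most one bracket.

The differential either erases a bracket or replaces $[x_iN]$ by $Ny_i$. Wherever $N$ stands in its block, the block begins with $\alpha$, $x_i$ or $N$, and ends with $N$, $y_i$ or $\beta$. So moving $N$ never lets a neighbouring block absorb new letters. Thus the differential preserves the positions and types of the blocks and the letters outside them. It follows that $S_\rho$ is a direct sum of tensor products of the two-term complexes
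\[
K(\epsilon,w,\eta)\colon\quad N^{\oplus l}\oplus N_0^{\oplus\epsilon}\oplus(\kk f)^{\oplus\eta}\longrightarrow N^{\oplus(l+1)},
\]
where $l$ is the length of $w$. Each of these complexes is itself a summand of $S_\rho$, of weight $l+1+\epsilon+\eta$.

The part $N^{\oplus l}$ maps injectively, because the map is triangular. Its cokernel is identified with $N$ by $x_{w'}\,e\,y_{w''}\mapsto\mu_{w'}e$. Hence
\[
H_1K(\epsilon,w,\eta)=\ker\bigl(N_0^{\oplus\epsilon}\oplus(\kk f)^{\oplus\eta}\to N\bigr),
\]
where $N_0$ is mapped by inclusion and $f\mapsto\mu_wf$. Let $\nu_i$ be the number of occurrences of $i$ in $w$. Then $\mu_wf=f(t+\nu)$ is nonzero, and it lies in $N_0$ exactly when $f(\nu)=0$. So $H_1K(\epsilon,w,\eta)\neq0$ if and only if $\epsilon=\eta=1$ and $f(\nu)=0$. The weight is then $\nu_1+\dots+\nu_m+3$. The K\"unneth formula completes the proof.
\end{proof}

\begin{example}\label{ex:pencil}
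Take $m=r=1$ and $f=t-\lambda$. We get a one-parameter family of Koszul operads with $11$ binary operations and $4$ identities. PBW fails exactly for $\lambda\in\NN$, and the first failure is in weight $\lambda+3$, that is, in $\calP_f(\lambda+4)$. So no arity bound works even within this family. All its members have the same $\bbS$-characters, so the necessary conditions on characters in \cite[\S4.2]{Kh} are not sufficient.

Let $\lambda$ be a positive integer. By Theorem~\ref{thm:quad}, $\dcalP_f^!$ has no generators of weight $2$ and no minimal relations of weight $3$. It vanishes in weights $\geq3$, so it is quadratic. Thus ``Koszul'' cannot be weakened to ``quadratic'' in Khoroshkin's condition on $\dcalP^!$.
\end{example}

\begin{corollary}\label{cor:undec}
There is a computable sequence of binary operads over $\mathbb Q$, given by quadratic Gr\"obner bases and all having the same underlying $\bbS$-collection, such that no algorithm decides which of them satisfy PBW.
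\end{corollary}

\begin{proof}
By the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Ma}, there is a polynomial $g(\lambda,t_1,\dots,t_m)$ with integer coefficients such that the set of $\lambda\in\NN$ for which $g(\lambda,-)$ has a zero in $\NN^m$ is not recursive. Discard the finitely many $\lambda$ for which $g(\lambda,-)$ is the zero polynomial. Take $r=\deg g$, and apply Proposition~\ref{prp:gadget} and Theorem~\ref{thm:dioph} to the operads $\calP_{g(\lambda,-)}$.
\end{proof}

\begin{remark}
Neither half of condition (3) in Theorem~\ref{thm:main} can be omitted. For $\lambda\in\NN$, the operad of Example~\ref{ex:pencil} is quadratic and satisfies PBW up to weight $2$, so $c_2$ is bijective although PBW fails. For the identity $x(x^2)^2=(x^2)^2x$ studied in~\cite{DZ}, no monomial is a comb for any marking. So $\UPZ$ is free and $c_3$ is surjective, while $c_2$ is not injective.
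\end{remark}

\subsection{Positive characteristic}\label{sec:charp}
In positive characteristic the multilinear condition of~\cite{Kh} is no longer sufficient. This is why Theorem~\ref{thm:main} is stated for all vector spaces $V$.

\begin{proposition}
Over any field of characteristic $p>0$ there is a Koszul operad $\calP$ such that $\dcalP^!$ is Koszul and $\UP$ does not satisfy PBW.
\end{proposition}

\begin{proof}
Take four generators of weight one: binary operations $u$ and $x$ without symmetry, a symmetric $p$-ary operation $v$, and a $p$-ary operation $y$ that is symmetric in its last $p-1$ arguments. Impose the relation
\[
u(a,v(b_1,\dots,b_p))=\sum_{i=1}^p x\bigl(y(a,b_1,\dots,\widehat{b_i},\dots,b_p),\,b_i\bigr).
\]
As in Proposition~\ref{prp:gadget}, the left sides are leading monomials without overlaps. That argument works over any field, so $\calP$ is Koszul and $\calP^{\antish}$ vanishes in weights $\geq3$. Hence $\Omega_{\perm}(\dcalP^{\antish})$ is generated by $\partial\Upsilon$ in degree zero and by the $(p+1)$-dimensional space $\partial\calR$ in degree one.

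The differential maps $\partial\calR$ to the product of $Y=\partial\langle u,x\rangle$ and $Y'=\partial\langle v,y\rangle$. The $p$ relations in which $\star$ is one of the $b_i$ contain distinct combs built from $u$ and $v$. The relation with $a=\star$ maps to a nonzero sum of combs built from $x$ and $y$. So the differential is injective on $\partial\calR$, and $\dcalP^!$ is Koszul by Lemma~\ref{lem:overlap}.

Let $V$ have a basis $b,c$. Put $v(b,\dots,b)=c$, and let all other values of the generators on basis vectors be zero. This is a $\calP$-algebra. In $\UP(V)$ we have
\[
u(\star,c)=p\cdot x\bigl(y(\star,b,\dots,b),b\bigr)=0 ,
\]
whereas $u(\star,c)\neq0$ in $\UPZ(V)^{(1)}=\partial\Upsilon(V)$. So $\pi_V$ is not injective.
\end{proof}

\end{document}
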